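\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\proofpart}[2]{\par\medskip\noindent\emph{Step #1: #2.}\par\nobreak\smallskip\noindent\ignorespaces}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\T}{\partial\mathbb{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[Polynomial approximation in the Bloch space]{A short proof of the structural theorem on asymptotic polynomial approximation in the Bloch space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of A.~Limani splits any measurable subset of the unit circle into a set of rigidity and a set of simultaneous approximation for a weighted Bloch space. We derive it, conformal invariance included, from the shift invariance of a single subspace of $L^\infty$, without Cauchy transforms or any description of the dual space. We also give an elementary proof of the companion theorem, that sets of simultaneous approximation of positive measure exist precisely when the square Dini integral of the weight diverges. Here a one-line recursion for polynomials replaces the theorem of Aleksandrov, Anderson and Nicolau on inner functions.
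\end{abstract}

\maketitle

\section{Introduction}

\subsection{Polynomials converging in the disc and on the circle}
Suppose that analytic polynomials converge in a Banach space $X$ of holomorphic functions on the unit disc $\D$, and also on a subset $E$ of the circle $\T$. How much does the first limit say about the second? In the Hardy space $H^2$ it determines the second limit, whereas in larger spaces the two may be completely unrelated. The main result of A.~Limani in \cite{Limani} is that, for weighted Bloch spaces, every set $E$ consists of one piece of each kind. The same paper determines the weights for which the second kind occurs. The purpose of this note is to give short and self-contained proofs of both theorems.

\subsection{Notions and general framework}
We keep the terminology of \cite{Limani}. Subsets of $\T$ are always measurable, $m$ is normalized Lebesgue measure, and $|E|=m(E)$. Functions in $L^p(E)$ are extended by zero to $\T$. We call a Banach space $X$ of holomorphic functions on $\D$ \emph{admissible} if convergence in $X$ implies locally uniform convergence, the polynomials form a dense subset of $X$, and $f\mapsto zf$ is bounded on $X$.

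Give $X\oplus L^\infty(E)$ the product of the norm topology and the weak-star topology, and let $\Po_E(X)$ be the closure in this topology of the \emph{diagonal}
\[
\{(Q,Q1_E): Q \text{ an analytic polynomial}\}.
\]
One says that $E$ is an \emph{SA-set} (a set of simultaneous approximation) for $X$ if $\Po_E(X)=X\oplus L^\infty(E)$, and a \emph{set of rigidity} for $X$ if $(f,g)\mapsto f$ is injective on $\Po_E(X)$.

\subsection{Background}
The subject goes back to S.~Khrushchev \cite{Khrushchev}, who studied SA-sets for spaces defined by radial growth, and related them by duality to Cauchy transforms. Limani's structural theorem is a counterpart of Chaumat's lemma and of Thomson's decomposition of the closure of the polynomials in $L^t(d\mu)$, see \cite{Conway,Thomson}. The only earlier proof known to us is the one in \cite[Section 3]{Limani}. It represents the dual of $X$ by holomorphic functions, invokes Khrushchev's dual criterion for SA-sets, and establishes a second dual criterion for rigidity. It then builds a maximal set of rigidity and computes the annihilator of $\Po_E(X)$. For conformal invariance, it works with Cauchy transforms in a weighted analytic Sobolev space, which is first identified as the dual of the Bloch space.

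To produce SA-sets, one takes a function which vanishes at the origin and is close to $1$ on a long arc, and composes it with an inner function of small norm. Khrushchev used $z^n$, which is not small in the Bloch norm. Limani used instead the inner functions with small hyperbolic derivative constructed by A.~B.~Aleksandrov, J.~M.~Anderson and A.~Nicolau \cite{AAN}, see also \cite{Smith}. Later S.~Charpentier, N.~Espoullier and R.~Zarouf \cite{CEZ} ran the argument with a Runge polynomial as the first function, and extended it to several variables. They single out the existence of the inner function as the main difficulty, and they also rely on \cite{AAN} for it.

\section{Main results}

\subsection{The structural theorem}
As in \cite{Limani}, a \emph{majorant} is a continuous non-decreasing function $w$ on $[0,1]$ such that, for some $0<\alpha<1$, the quotient $w(t)/t^\alpha$ increases to $\infty$ as $t$ decreases to $0$. We only use that $w$ is positive and non-decreasing on $(0,1]$, and that
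\begin{equation}\label{EQ:w}
w(s)\le \max\{1,(s/t)^{\alpha}\}\,w(t), \qquad 0<s,t\le 1.
\end{equation}
The weighted Bloch space $\B_0(w)$ is the closure of the polynomials in the norm
\[
\norm{f}_{\B(w)}=|f(0)|+\sup_{z\in\D}\frac{1-|z|}{w(1-|z|)}|f'(z)|.
\]

\begin{thm}[{\cite[Theorem 2.2]{Limani}}]\label{THM:struc}
Let $w$ be a majorant and $E\subseteq\T$. Modulo null sets, there is exactly one partition $E=A\cup S$ such that
\begin{enumerate}
\item[(i)] $A$ is a set of rigidity for $\B_0(w)$,
\item[(ii)] $S$ is an SA-set for $\B_0(w)$,
\item[(iii)] $\Po_E(\B_0(w))=\Po_A(\B_0(w))\oplus L^\infty(S)$.
\end{enumerate}
Modulo null sets, $A$ is the largest set of rigidity contained in $E$. For every automorphism $\varphi$ of $\D$, the corresponding partition of $\varphi(E)$ is $\varphi(A)\cup\varphi(S)$.
\end{thm}

In (iii) we identify $(f,g)$ with $((f,g1_A),g1_S)$, which is an isometry when direct sums carry the maximum norm. The wording in \cite{Limani} could be read as saying that (i) and (ii) alone determine the partition. That is false in general, see Remark \ref{REM:unique}. Uniqueness holds once one requires either (iii) or the maximality of $A$, and the latter is how the partition is defined in \cite{Limani}.

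The idea of the proof is to look directly at the functions $g$ with $(0,g)\in\Po_E(X)$. They form a shift invariant subspace, which has to be $L^\infty(S)$ for some set $S$, and every assertion of the theorem can be read off from this. The description of the subspace is a weak-star variant of Wiener's classical theorem on invariant subspaces, see \cite{Helson}, and splitting off a Lebesgue summand is a familiar device in the theory of subnormal operators \cite{Conway}. We include the few lines of proof.

\subsection{Existence of SA-sets}
The next theorem tells when the piece $S$ can have positive measure.

\begin{thm}[{\cite[Theorem 2.1]{Limani}}]\label{THM:exist}
Let $w$ be a majorant. If
\begin{equation}\label{EQ:Dini}
\int_0^1\frac{w^2(t)}{t}\,dt=\infty,
\end{equation}
then $\B_0(w)$ has compact SA-sets of measure arbitrarily close to $1$. If the integral converges, then every set is a set of rigidity for $\B_0(w)$, and every SA-set has measure zero.
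\end{thm}

We follow the composition scheme of \cite{Khrushchev,Limani,CEZ}. The simplification lies in the inner function, which we obtain as the limit of the recursion
\begin{equation}\label{EQ:rec}
f_0=0,\qquad f_{k+1}(\zeta)=f_k(\zeta)+a_k\,\zeta^{2\cdot 3^k}\bigl(1-|f_k(\zeta)|^2\bigr),\qquad \zeta\in\T,
\end{equation}
where $a_k$ is a small multiple of $w(3^{-k})$. The idea of building an inner function from orthogonal polynomials, each fitting into the room left by its predecessors, is due to Aleksandrov \cite{Aleksandrov}, see also \cite{Rudin}. Related recursions with lacunary blocks appear in the work of J.~Fournier \cite{Fournier} and, for Bloch functions, in that of B.~Hu, J.~Xiao and X.~Zhou \cite{HXZ}. The point of \eqref{EQ:rec} is that the room is measured by the trigonometric polynomial $1-|f_k|^2$. The degrees then grow only geometrically, so the Bloch norm is estimated as for a lacunary series. We do not recover the hyperbolic estimate of \cite{AAN}, and it is not needed.

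\subsection{Organization and notations}
Theorem \ref{THM:struc} is proved in Section \ref{SEC:3}, and Theorem \ref{THM:exist} in Section \ref{SEC:4}. Besides the Hahn--Banach theorem, we use three textbook facts, of which only the first enters Section \ref{SEC:3}.
\begin{itemize}
\item \emph{F. and M. Riesz:} if $u\in L^1(\T)$ has no negative Fourier frequencies and vanishes on a set of positive measure, then $u=0$.
\item \emph{Bernstein:} a polynomial $p$ of degree at most $n$ satisfies $\max_{\T}|p'|\le n\max_{\T}|p|$.
\item \emph{Runge:} on a closed arc $J\neq\T$, the function $1/z$ is a uniform limit of polynomials.
\end{itemize}
We write $\widehat g(n)$ for Fourier coefficients and $\norm{g}_p$ for the norm in $L^p(\T)$. For $f$ holomorphic in $\D$, the numbers $\widehat f(n)$ are its Taylor coefficients, with $\widehat f(n)=0$ for $n<0$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided estimates up to constant factors.

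\section{The structural theorem}\label{SEC:3}

\subsection{A shift invariant subspace}
Fix an admissible space $X$, abbreviate $\Po_E=\Po_E(X)$, and consider the weak-star closed subspace
\[
\N_E:=\{g\in L^\infty(E):(0,g)\in\Po_E\}.
\]
By definition, $E$ is a set of rigidity if and only if $\N_E=\{0\}$. Moreover, $E$ is an SA-set if and only if $\N_E=L^\infty(E)$, because $(Q,g)=(Q,Q1_E)+(0,g-Q1_E)$ and the polynomials are dense in $X$. Finally, restriction to a subset $F\subseteq E$ is continuous and maps diagonal to diagonal, so
\begin{equation}\label{EQ:restr}
(f,g)\in\Po_E \quad\Longrightarrow\quad (f,g1_F)\in\Po_F.
\end{equation}

\begin{lemma}\label{LEM:N}
For every $E\subseteq\T$ there is a set $S\subseteq E$ such that $\N_E=L^\infty(S)$.
\end{lemma}

\begin{proof}
If $|E|=1$, then the continuous functionals $(f,g)\mapsto\widehat g(n)-\widehat f(n)$, $n\in\mathbb Z$, vanish on the diagonal, hence on $\Po_E$. Thus $\N_E=\{0\}$ and we take $S=\emptyset$.

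Let $|E|<1$. Choose countably many $g_j\in\N_E$ such that $S=\bigcup_j\{g_j\ne0\}$ has the largest possible measure. (The supremum is attained, since a countable union of countable families is countable.) Then $\N_E\subseteq L^\infty(S)$. The continuous map $(f,g)\mapsto(zf,\zeta g)$ preserves the diagonal, so $\zeta\N_E\subseteq\N_E$. Hence, if $h\in L^1(E)$ annihilates $\N_E$, then for every $j$
\[
\int_{\T}\zeta^n g_jh\,dm=0,\qquad n\ge0.
\]
Since $g_jh$ vanishes on $\T\setminus E$, the theorem of F. and M. Riesz gives $g_jh=0$. So $h=0$ a.e.\ on $S$, and $h$ annihilates $L^\infty(S)$. By the Hahn--Banach theorem, $L^\infty(S)\subseteq\N_E$.
\end{proof}

\subsection{Proof of Theorem \ref{THM:struc}}
We first check that $\B_0(w)$ is admissible. By \eqref{EQ:w}, the quotient $w(t)/t$ is non-increasing, and in particular $t/w(t)\le 1/w(1)$. Integrating $f'$ along a radius, we get
\begin{equation}\label{EQ:growth}
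|f(z)|\le\Bigl(1+\frac{w(1-|z|)}{1-|z|}\Bigr)\norm{f}_{\B(w)},\qquad z\in\D.
\end{equation}
Hence norm convergence implies locally uniform convergence, and $(zf)'=f+zf'$ gives $\norm{zf}_{\B(w)}\le(2+1/w(1))\norm{f}_{\B(w)}$.

\begin{proof}[Proof of Theorem \ref{THM:struc}]
Take $S$ from Lemma \ref{LEM:N}, with $X=\B_0(w)$, and put $A=E\setminus S$.

\proofpart{1}{The decomposition}
For every polynomial $Q$ we have $(Q,Q1_A)=(Q,Q1_E)-(0,Q1_S)\in\Po_E$. Taking closures gives $\Po_A\subseteq\Po_E$, and therefore $\Po_A\oplus L^\infty(S)\subseteq\Po_E$. The opposite inclusion is \eqref{EQ:restr} with $F=A$. This proves (iii). Next, $\N_A\subseteq\N_E\cap L^\infty(A)=\{0\}$, which is (i). Finally, \eqref{EQ:restr} with $F=S$ gives $\N_S=L^\infty(S)$, which is (ii).

\proofpart{2}{Uniqueness and maximality}
If a partition $E=A'\cup S'$ satisfies (i) and (iii), then $\N_E=\N_{A'}\oplus L^\infty(S')=L^\infty(S')$, so $S'=S$ modulo a null set. If $F\subseteq E$ is a set of rigidity, then \eqref{EQ:restr} gives $1_{S\cap F}\in\N_F=\{0\}$, so $|F\setminus A|=0$.

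\proofpart{3}{Conformal invariance}
An automorphism $\varphi$ is holomorphic near $\cD$, and satisfies $|\varphi'(z)|\asymp1$ and $1-|\varphi(z)|\asymp1-|z|$ on $\cD$. By \eqref{EQ:w} and \eqref{EQ:growth}, it follows that $\norm{f\circ\varphi}_{\B(w)}\lesssim\norm{f}_{\B(w)}$. By a change of variables, $g\mapsto g\circ\varphi$ is weak-star continuous from $L^\infty(\varphi(E))$ to $L^\infty(E)$. If $Q$ is a polynomial, then the Taylor polynomials of $Q\circ\varphi$ converge uniformly on $\cD$ together with their derivatives, hence both in $\B_0(w)$ and in $L^\infty(E)$. Thus the continuous map
\[
(f,g)\mapsto(f\circ\varphi,\,g\circ\varphi)
\]
sends the diagonal, and with it all of $\Po_{\varphi(E)}$, into $\Po_E$. The same applies to $\varphi^{-1}$. Consequently $g\in\N_{\varphi(E)}$ if and only if $g\circ\varphi\in\N_E$, that is, $\N_{\varphi(E)}=L^\infty(\varphi(S))$.
\end{proof}

Steps 1 and 2 apply verbatim to any admissible $X$, so they also prove the abstract version of the theorem in \cite[Section 3]{Limani}.

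\section{Existence of SA-sets}\label{SEC:4}

\subsection{Necessity of the square Dini condition}

\begin{proof}[Proof of Theorem \ref{THM:exist} when the integral converges]
We have $n^2\int_0^1(1-r)r^{2n-2}\,dr\ge1/4$ for $n\geq 1$. Hence Parseval's identity gives, for $f\in\B_0(w)$,
\[
\sum_{n\ge1}|\widehat f(n)|^2\le4\int_0^1(1-r)\int_{\T}|f'(r\zeta)|^2\,dm(\zeta)\,dr\le4\norm{f}^2_{\B(w)}\int_0^1\frac{w^2(t)}{t}\,dt.
\]
So $\B_0(w)$ embeds continuously in $H^2$. For each $F\subseteq E$, the functional $(f,g)\mapsto\int_F(g-f)\,dm$ is therefore continuous, and it vanishes on the diagonal. It follows that $\N_E=\{0\}$. Thus $E$ is a set of rigidity, and it is an SA-set only if $|E|=0$.
\end{proof}

\subsection{Main construction}

\begin{prop}\label{PROP:inner}
Let $w$ be a majorant satisfying \eqref{EQ:Dini}, and let $\eta>0$. There are analytic polynomials $f_n$ with
\[
f_n(0)=0,\qquad \norm{f_n}_\infty\le1,\qquad\norm{f_n}_{\B(w)}\le\eta,
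\]
which converge in $H^2$ to an inner function $\theta$.
\end{prop}

\begin{proof}
Put $a_k=c\,w(3^{-k})$, where $0<c\le 1/(2w(1))$ will be chosen at the end. Then $0<a_k\le1/2$. Also $\sum_ka_k^2=\infty$, because the integral of $w^2(t)/t$ over $[3^{-k-1},3^{-k}]$ is at most $w^2(3^{-k})\log3$. Define $f_k$ on $\T$ by \eqref{EQ:rec}, and write
\[
u_k:=f_{k+1}-f_k=a_k\,\zeta^{2\cdot3^k}(1-|f_k|^2).
\]

\proofpart{1}{Size and frequencies}
We claim that $|f_k|\le1$ and that the frequencies of $f_k$ lie in the open interval $(0,3^k)$. This is trivial for $k=0$. If it holds for $k$, then the frequencies of $1-|f_k|^2$ lie in $(-3^k,3^k)$, and so
\begin{equation}\label{EQ:block}
|u_k|\le a_k,\qquad\text{and the frequencies of $u_k$ lie in }(3^k,3^{k+1}).
\end{equation}
Moreover,
\[
|f_{k+1}|\le|f_k|+\tfrac12(1-|f_k|^2)=1-\tfrac12(1-|f_k|)^2\le1,
\]
which completes the induction. In particular, $f_k$ and $u_k$ are analytic polynomials vanishing at the origin, and we extend them to $\D$ as such.

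\proofpart{2}{The limit is inner}
By \eqref{EQ:block} the $u_k$ are orthogonal, so $\sum_{k<n}\norm{u_k}_2^2=\norm{f_n}_2^2\le1$. Hence $f_n$ converges in $H^2$ to a function $\theta$, with $|\theta|\le1$ and $\norm{f_k}_2\le\norm{\theta}_2$ for all $k$. Since $\norm{u_k}_2\ge\norm{u_k}_1=a_k(1-\norm{f_k}_2^2)$, we obtain for every $n$
\[
1\ge\sum_{k<n}\norm{u_k}_2^2\ge\bigl(1-\norm{\theta}_2^2\bigr)^2\sum_{k<n}a_k^2.
\]
The last sum tends to infinity, so $\norm{\theta}_2=1$. Therefore $|\theta|=1$ a.e.\ on $\T$.

\proofpart{3}{The Bloch norm}
By \eqref{EQ:block} and Bernstein's inequality, $u_k'(z)/z^{3^k}$ is a polynomial bounded by $3^{k+1}a_k$ on $\T$, hence on $\D$. Fix $z\in\D$, and set $t=1-|z|$ and $x_k=3^kt$. Then $|z|^{3^k}\le e^{-x_k}$, while \eqref{EQ:w} gives $a_k\le c\max\{1,x_k^{-\alpha}\}w(t)$. Using $xe^{-x}\le1/x$ and summing two geometric series, we find
\begin{align*}
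\frac{t}{w(t)}|f_n'(z)|&\le3c\sum_{k\ge0}\max\{x_k,x_k^{1-\alpha}\}e^{-x_k}\\
&\le3c\Bigl(\sum_{x_k\le1}x_k^{1-\alpha}+\sum_{x_k>1}\frac1{x_k}\Bigr)\le3c\Bigl(\frac{1}{1-3^{\alpha-1}}+\frac32\Bigr).
\end{align*}
This is at most $\eta$ when $c$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:exist} when the integral diverges]
Let $0<\varepsilon<1$, and let $J\ne\T$ be a closed arc with $|J|>1-\varepsilon$. Approximating $1/z$ on $J$ and multiplying by $z$, we get a polynomial $p$ with $p(0)=0$ and $|p-1|<\varepsilon/2$ on $J$. Put $M=\max_{\cD}|p'|>0$, and apply Proposition \ref{PROP:inner} with $\eta=\varepsilon/M$. The polynomials $p\circ f_n$ vanish at the origin, so the chain rule gives $\norm{p\circ f_n}_{\B(w)}\le\varepsilon$.

Since $\int_{\T}\theta^j\,dm=\theta(0)^j=0$ for $j\ge1$, the image of $m$ under $\theta$ is a probability measure on $\T$ with the same Fourier coefficients as $m$. It thus equals $m$ (this is L\"owner's lemma). So the set $\{\theta\in J\}$ has measure greater than $1-\varepsilon$, and on this set
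\[
|p\circ f_n-1|\le\varepsilon/2+M|f_n-\theta|.
\]
As $f_n\to\theta$ in measure, the polynomial $Q=p\circ f_n$ satisfies, for large $n$,
\[
\norm{Q}_{\B(w)}\le\varepsilon,\qquad \bigl|\{\zeta\in\T:|Q(\zeta)-1|\le\varepsilon\}\bigr|>1-\varepsilon.
\]

Given $0<\delta<1$, let $Q_j$ be such a polynomial for $\varepsilon=2^{-j}\delta$, $j\ge1$. The compact set
\[
K=\bigcap_{j\ge1}\{\zeta\in\T:|Q_j(\zeta)-1|\le2^{-j}\delta\}
\]
has measure at least $1-\delta$. We have $Q_j\to0$ in $\B_0(w)$ and $Q_j\to1$ uniformly on $K$, so $1_K\in\N_K$. Lemma \ref{LEM:N} now forces $\N_K=L^\infty(K)$, which means that $K$ is an SA-set.
\end{proof}

\begin{remark}\label{REM:unique}
We can now see why (i) and (ii) alone do not determine the partition in Theorem \ref{THM:struc}. Every open set $U\subseteq\T$ is a set of rigidity for $\B_0(w)$. Indeed, Cauchy's estimates for $f'$ give $\sup_n|\widehat f(n)|\lesssim\norm{f}_{\B(w)}$. So if $h$ is smooth with compact support in $U$, then the functional
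\[
(f,g)\mapsto\int_U gh\,dm-\sum_{n\ge0}\widehat f(n)\widehat h(-n)
\]
is continuous, and it vanishes on the diagonal. Any $g\in\N_U$ thus annihilates all such $h$, and must be zero. Now assume \eqref{EQ:Dini}, and let $K$ be a compact SA-set of positive measure. For $E=\T$, both $(A,S)=(\T,\emptyset)$ and $(A,S)=(\T\setminus K,K)$ satisfy (i) and (ii). Only the first satisfies (iii).
\end{remark}

\end{document}
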